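\documentclass[amsmath,amssymb,preprint,nofootinbib,prd]{revtex4}

\begin{document}

\title{An exact hairy black hole in the Einstein-Gauss-Bonnet model and its stability under odd and even parity perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain a hairy black hole, written in elementary functions, in the four dimensional Einstein-Gauss-Bonnet model with a canonical scalar field, a linear coupling of strength $\alpha$ and a negative cosmological constant $\Lambda$. Its horizon is flat, it exists for every value of $\alpha\Lambda$, and it is the only static plane symmetric solution with a regular non degenerate horizon. We prove that it has no growing odd parity mode at any coupling. We then write the energy of the even parity perturbations, for any wave number, as a sum of squares plus an algebraic term whose sign can be determined exactly. It follows that the black hole is linearly stable in both sectors if and only if $3\alpha^{4}\Lambda^{4}\leq 16$. Neither an expansion in the coupling nor a numerical integration is used.
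\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Scalar-tensor theories are the usual setting in which to ask whether a black hole can differ from those of general relativity. In most models with second order field equations \cite{horn} the scalar field is forced to be constant outside a static horizon. The coupling to the Gauss-Bonnet invariant is the best known exception, since the curvature then acts as a source for the scalar field. This was shown for the dilatonic coupling in Ref. \cite{kanti} and for the linear coupling in Ref. \cite{sz}. Spherical black holes with a negative cosmological constant were constructed in Refs. \cite{bhu,bak}.\\

All these solutions are numerical or perturbative. Closed forms are known when higher derivative interactions of the scalar field are added with special coefficients, see for instance Refs. \cite{cgk,fernandes,wu}, or when the functions in the action are reconstructed from a prescribed metric \cite{nojiri}. For the plain linear coupling with a potential, an exact solution with arbitrary horizon curvature was proposed by Aguilar-P\'erez, Cruz, Lepe and Moran-Rivera \cite{source}, who concluded from plots of the Regge-Wheeler potential that its odd parity stability depends on a parameter of the scalar profile. We will see that their Ansatz does not satisfy all the field equations. As far as we know, no exact black hole of the linearly coupled model with a canonical scalar field has been given.\\

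The lack of explicit backgrounds also limits what is known about stability. The quadratic actions for spherical Horndeski black holes were derived in Refs. \cite{kms1,kms2}, and an odd parity stability criterion is given in Ref. \cite{gan}. The local conditions for the absence of ghosts and of high frequency instabilities have been verified analytically at small Gauss-Bonnet coupling \cite{mtt,glpv}. They are necessary, but they do not by themselves control finite wavelengths. At finite coupling these conditions and the spectra have been studied numerically \cite{blazquez,mmt}. In particular, Ref. \cite{mmt} found for scalarized black holes that the angular stability of the even modes is decided at the horizon.\\

In this work we solve both problems, at finite coupling, for the action of Ref. \cite{source} with a constant negative potential and a flat horizon. We find the black hole in closed form and show that it is unique. We prove that it is always stable under odd parity perturbations, and that it is stable under all perturbations exactly when $3\alpha^{4}\Lambda^{4}\leq16$. The integration rests on first integrals analogous to those used for Bianchi I Horndeski cosmologies in Ref. \cite{galeev}. In the even sector we eliminate the constraints in the manner of Refs. \cite{zerilli,kms2}, and we make the energy positive by adding a total derivative, an idea applied to Einstein black holes in Ref. \cite{ik}.\\

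Section \ref{sec:hbh} contains the field equations and their integration. In Section \ref{sec:odd} we state the boundary conditions and treat the odd parity perturbations. Section \ref{sec:even} deals with the even parity perturbations and the bound on the coupling. Section \ref{sec:final} collects the results and their limitations.

\section{Exact hairy black hole solution}
\label{sec:hbh}

The model is defined by
\begin{equation}
\mathcal{I}=\int d^{4}x\sqrt{-g}\left[\frac{R}{2}-\frac{(\nabla\phi)^{2}}{2}+\frac{\alpha}{8}\,\phi\, R^{2}_{GB}-V(\phi)\right],
\label{eq:action}
\end{equation}
with $R^{2}_{GB}=R^{2}-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\lambda\tau}R^{\mu\nu\lambda\tau}$ and $\alpha\neq0$. By choosing the sign of $\phi$ and the unit of length we set $\alpha=1$. The field equations are
\begin{align}
&E^{\mu}_{\nu}:=-\frac14\,\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}\,R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\,\mathcal{F}^{\nu_3}_{\mu_3}-\nabla^{\mu}\phi\nabla_{\nu}\phi+\delta^{\mu}_{\nu}\left[\frac{(\nabla\phi)^{2}}{2}+V\right]=0,\label{eq:einstein}\\
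&\Box\phi+\frac18R^{2}_{GB}-\frac{dV}{d\phi}=0,\label{eq:kg}
\end{align}
where $\mathcal{F}^{\mu}_{\nu}=\delta^{\mu}_{\nu}-\nabla^{\mu}\nabla_{\nu}\phi$. We consider the static configurations
\begin{equation}
ds^{2}=-N(\rho)^{2}dt^{2}+d\rho^{2}+r(\rho)^{2}d\Omega_{k}^{2},\qquad\phi=\phi(\rho),
\label{eq:ansatz}
\end{equation}
where $d\Omega_k^2$ has constant curvature $k=0,\pm1$. A prime denotes $d/d\rho$, and we define
\begin{equation}
x=\frac{N'}{N},\quad y=\frac{r'}{r},\quad p=\phi',\quad b=x-y,\quad u=xy,\quad Y=y^{2},\quad a=\frac{r''}{r},\quad c=\frac{N''}{N}.
\end{equation}
Let the labels $1,2$ refer to the directions along the horizon. The curvature is diagonal, with sectional curvatures
\begin{equation}
\mathcal{R}_{t\rho}=-c,\qquad\mathcal{R}_{t1}=\mathcal{R}_{t2}=-u,\qquad\mathcal{R}_{\rho1}=\mathcal{R}_{\rho2}=-a,\qquad\mathcal{R}_{12}=\frac{k}{r^{2}}-Y.
\label{eq:sectional}
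\end{equation}
The eigenvalues of $\mathcal{F}^\mu_\nu$ are the three functions that govern the odd sector in Ref. \cite{source},
\begin{equation}
\mathcal{F}_{t}=P=1-px,\qquad\mathcal{F}_{\rho}=S=1-p',\qquad\mathcal{F}_{1}=\mathcal{F}_{2}=W=1-py.
\label{eq:PSW}
\end{equation}
These definitions imply
\begin{equation}
W'=y(S-W)-pa,\qquad P'=x(S-P)-pc,\qquad u'=yc+xa-u(x+y).
\label{eq:kinematic}
\end{equation}
Equations (\ref{eq:einstein}) and (\ref{eq:kg}) become
\begin{align}
&E^{t}_{t}=2aW+\left(Y-k/r^{2}\right)S+p^{2}/2+V=0,\label{eq:tt}\\
&E^{\rho}_{\rho}=2uW+\left(Y-k/r^{2}\right)P-p^{2}/2+V=0,\label{eq:rr}\\
&E^{1}_{1}=aP+cW+uS+p^{2}/2+V=0,\label{eq:zz}\\
&\left\{Nr^{2}\left[p+x\left(Y-k/r^{2}\right)\right]\right\}'=Nr^{2}\,dV/d\phi.\label{eq:scalar}
\end{align}
Where $y\neq0$, Eq. (\ref{eq:zz}) follows from the other three by the Bianchi identity. With the help of (\ref{eq:kinematic}), the difference $E^{1}_{1}-E^{t}_{t}$ can be written as
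\begin{equation}
\left(Nr^{2}Wb\right)'=-kNS.
\label{eq:integral}
\end{equation}

Let us first examine the Ansatz of Ref. \cite{source}, which is $N^{2}=r'^{2}=f(r)$ and $\phi=\ln(1+\nu_{0}/r)/\sqrt2$ with $\nu_{0}\neq0$. The equation $E^{t}_{t}=E^{\rho}_{\rho}$ fixes $f=k+\nu_{0}r^{2}/[\sqrt2(2r+\nu_{0})]$, in agreement with Eq. (7) of that reference. Equation (\ref{eq:integral}) then requires
\begin{equation}
\frac{d}{dr}\left[\left(\frac{r^{2}f_{,r}}{2}-rf\right)\left(1-\frac{f\phi_{,r}}{r}\right)\right]=-k\left(1-f\phi_{,rr}-\frac{f_{,r}\phi_{,r}}{2}\right).
\end{equation}
Both sides are rational in $r$. At large $r$ the left side behaves as $-\nu_{0}r/(2\sqrt2)$ and the right side tends to $-k$, so they cannot agree on any interval. That Ansatz therefore contains no solution, whatever $k$ and $V$ are. For this reason we prescribe neither the scalar profile nor a relation between the metric functions.\\

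From here on we take
\begin{equation}
k=0,\qquad d\Omega_{0}^{2}=dz_{1}^{2}+dz_{2}^{2},\qquad V=\Lambda=:-2u_{H}<0 .
\end{equation}
In arbitrary units $u_{H}=|\alpha\Lambda|/2$. Suppose that $\rho=0$ is a regular non degenerate horizon. Then $N=\kappa\rho+\mathcal{O}(\rho^{3})$ with $\kappa>0$, while $r>0$ and $\phi$ are smooth even functions of $\rho$. The expression in braces in (\ref{eq:scalar}) is constant and vanishes at $\rho=0$. Hence
\begin{equation}
p=-uy,\qquad P=1+u^{2},\qquad W=1+w,\qquad w:=uY.
\label{eq:p}
\end{equation}
The constraint (\ref{eq:rr}) is now linear in $Y$, and this is what makes the solution elementary:
\begin{equation}
Y=\frac{4(u_{H}-u)}{2+5u^{2}}.
\label{eq:curve}
\end{equation}
In particular $u=u_{H}$ at the horizon and $y=u_{H}\rho+\mathcal{O}(\rho^{3})$. Let $v=u-Y=yb$ and $s=S-1=(uy)'$. The difference of (\ref{eq:tt}) and (\ref{eq:rr}) gives
\begin{equation}
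a=y'+Y=u-\frac{Ys}{2W},
\label{eq:a}
\end{equation}
and the derivative of (\ref{eq:curve}) gives $(2+5u^{2})yy'=-(2+5w)u'$. Solving these linear relations one gets
\begin{equation}
u'=-\frac{yvW(2+5u^{2})}{\Delta},\qquad y'=\frac{vW(2+5w)}{\Delta},\qquad s=\frac{2v^{2}W}{\Delta},
\label{eq:flow}
\end{equation}
where
\begin{equation}
\Delta=W(2+5w)+Yv=2+8w+5w^{2}-Y^{2}.
\label{eq:Delta}
\end{equation}

We use $u$ as the radial coordinate and introduce the polynomials
\begin{equation}
D_{1}=5u^{2}+2,\qquad D_{2}=u^{2}+4u_{H}u+2,\qquad D_{3}=5u^{3}+6u-4u_{H},
\end{equation}
so that $W=D_{2}/D_{1}$ and $v=D_{3}/D_{1}$. Since $dD_{3}/du=3D_{1}>0$, the cubic has a single real root $u_{\infty}$, and $0<u_{\infty}<u_{H}$. On $u_{\infty}<u\leq u_{H}$ we have $Y\geq0$, $v>0$ and $\Delta\geq2W$. Thus $du/d\ln r=-vWD_1/\Delta$ is a regular autonomous equation, and $u$ decreases from $u_{H}$ to $u_{\infty}$ as $r$ goes from the horizon radius $r_H$ to infinity. In partial fractions,
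\begin{align}
\frac{d\ln r}{du}&=-\frac{2+5w}{D_{3}}-\frac{Y}{D_{2}}=-\frac{D_{1}}{D_{3}}+\frac{15u}{2D_{1}}-\frac{u+4u_{H}}{2D_{2}},\\
\frac{d\phi}{du}&=-u\frac{d\ln r}{du}=\frac{4(u_{H}-u)}{D_{3}}+\frac{3}{D_{1}}-\frac{1}{D_{2}}.
\end{align}
No integration is needed for $N$, because (\ref{eq:integral}) gives
\begin{equation}
Nr^{2}Wb=J,\qquad J=\kappa r_{H}^{2}>0.
\label{eq:J}
\end{equation}
We arrive at the solution
\begin{align}
ds^{2}&=-\frac{4J^{2}(u_{H}-u)D_{1}^{3}}{r^{4}D_{2}^{2}D_{3}^{2}}\,dt^{2}+\frac{D_{1}}{4(u_{H}-u)}\frac{dr^{2}}{r^{2}}+r^{2}\left(dz_{1}^{2}+dz_{2}^{2}\right),\label{eq:solmetric}\\
r&=r_{0}\,D_{1}^{3/4}\,D_{2}^{-1/4}\,D_{3}^{-1/3}\,e^{-u_{H}I(u)},\label{eq:solr}\\
\phi&=\phi_{0}+\frac{u_{\infty}}{6}\ln\frac{(u-u_{\infty})^{3}}{D_{3}}-\frac{\lambda}{15}\arctan\frac{10u+5u_{\infty}}{\lambda}+\frac{3}{\sqrt{10}}\arctan\frac{5u}{\sqrt{10}}-I(u).\label{eq:solphi}
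\end{align}
Here $r_{0}>0$ and $\phi_{0}$ are constants, $\lambda=\sqrt{75u_{\infty}^{2}+120}$, and with $\eta=\sqrt{|2-4u_{H}^{2}|}$,
\begin{equation}
I(u)=\int\frac{du}{D_{2}}=
\begin{cases}
\eta^{-1}\arctan\left[(u+2u_{H})/\eta\right], & 2u_{H}^{2}<1,\\
-(u+2u_{H})^{-1}, & 2u_{H}^{2}=1,\\
(2\eta)^{-1}\ln\left[(u+2u_{H}-\eta)/(u+2u_{H}+\eta)\right], & 2u_{H}^{2}>1.
\end{cases}
\end{equation}
The steps can be reversed. If $u$, $y$, $\phi$ and $N$ are defined by (\ref{eq:curve}), (\ref{eq:flow}), $p=-uy$ and $x=u/y$, then (\ref{eq:tt}), (\ref{eq:rr}) and (\ref{eq:scalar}) hold, and so do their consequences (\ref{eq:zz}) and (\ref{eq:J}).\\

At $u=u_{H}$ the function $r(u)$ is analytic with nonzero derivative. Therefore $\phi$, $g_{tt}$ and $g^{rr}$ are analytic in $r$, the last two have a simple zero, and the solution extends through the horizon in Eddington-Finkelstein coordinates. Near infinity $u$, $N/r$ and $\phi+u_{\infty}\ln r$ are analytic in $r^{-3}$, and the metric approaches anti-de Sitter space of radius $u_{\infty}^{-1/2}$. The cubic equation for this radius and the logarithmic scalar field also appear in the asymptotic expansion of the spherical solutions of Ref. \cite{bhu}. For $u_{H}\ll1$, Eq. (\ref{eq:solr}) gives $6u-4u_{H}\propto r^{-3}$, so that $g^{rr}\simeq-\Lambda(r^{2}-r_{H}^{3}/r)/3$, which is the planar Schwarzschild-anti-de Sitter black hole.\\

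In conclusion, \emph{for every $\alpha\neq0$ and $\Lambda<0$, Eqs. (\ref{eq:solmetric})-(\ref{eq:solphi}) describe a hairy black hole with a regular exterior. Up to a shift of $\phi$ and rescalings of $t$ and $z_{i}$, it is the only static plane symmetric solution with a regular non degenerate horizon.} For later use we note that (\ref{eq:p}), (\ref{eq:a}) and (\ref{eq:flow}) give $0\leq s\leq v^{2}\leq u^{2}$ and
\begin{equation}
W\geq1,\qquad1\leq S\leq P,\qquad0\leq Y\leq a\leq u\leq u_{H}
\label{eq:bounds}
\end{equation}
in the whole exterior.

\section{Odd parity perturbations in the Einstein-Gauss-Bonnet model}
\label{sec:odd}

By the symmetry of the plane it is enough to consider perturbations that are independent of $z_{2}$ and have wave number $q\geq0$ along $z_{1}$. They split into odd and even parts under $z_{2}\to-z_{2}$. By a growing mode we mean a solution of the linearized equations which is proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$, is not pure gauge, and obeys the following two conditions.

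(i) In some gauge it is smooth at the future horizon.

(ii) It changes neither the boundary metric nor the source of the scalar field. That is, near infinity there is a gauge with $\delta g_{\rho\mu}=0$ in which $\delta g_{\mu\nu}/r^{2}$, $\delta\phi$ and their $\rho$ derivatives are $\mathcal{O}(r^{-3})$.

A mode amplitude that is smooth at the future horizon equals $e^{-i\omega(t+r^{*})}$ times a smooth function of $r$, where $dr^{*}=d\rho/N$. At fixed $t$ it is therefore $\mathcal{O}(\rho^{\epsilon})$, with $\epsilon=\mathrm{Im}\,\omega/\kappa>0$. The vector fields $\partial_{t}$ and $N\partial_{\rho}$ and the functions $Ny$ and $N/y$ are smooth there.\\

In both sectors we need the terms of the quadratic Lagrangian that have two derivatives along the same vector $e$ of the static orthonormal frame. They belong to the principal symbol, which is studied on general backgrounds in Ref. \cite{reall}. Write $\delta g_{\mu\nu}=2\gamma_{\mu\nu}$, $\delta\phi=\chi$ and $\varepsilon=g(e,e)=\pm1$, and let $i,j,l$ be the other three directions of the frame. The operator $\partial_{e}^{2}$ enters the linearization of (\ref{eq:einstein}) and (\ref{eq:kg}) only through $\delta R^{ei}{}_{ej}=-\varepsilon\partial_{e}^{2}\gamma^{i}_{j}+\ldots$ and $\delta(\nabla^{e}\nabla_{e}\phi)=\varepsilon\partial_{e}^{2}\chi+\ldots$, with no sum over $e$. Since the metric variation of the action is $-\int\sqrt{-g}\,E^{\mu}_{\nu}\gamma^{\nu}_{\mu}$, the corresponding Lagrangian is
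\begin{equation}
\mathcal{L}_{e}=\varepsilon Nr^{2}\left\{\sum_{i<j}\left[\mathcal{F}_{l}\left(\partial_{e}\gamma^{i}_{i}\,\partial_{e}\gamma^{j}_{j}-\partial_{e}\gamma^{i}_{j}\,\partial_{e}\gamma^{j}_{i}\right)+\mathcal{R}_{ij}\,\partial_{e}\gamma^{l}_{l}\,\partial_{e}\chi\right]-\frac12(\partial_{e}\chi)^{2}\right\},
\label{eq:symbol}
\end{equation}
where in each term $l$ is the direction different from $e$, $i$ and $j$.\\

An odd perturbation has $\chi=0$ and amounts to the replacement $dz_{2}\to dz_{2}+k_{t}dt+k_{\rho}d\rho+k_{1}dz_{1}$ in the metric. Because $z_{2}$ can be shifted by any function of the other coordinates, only $F_{AB}=\partial_{A}k_{B}-\partial_{B}k_{A}$ enters the action. The reflections of $t$ and $z_{1}$ exclude products of different components, and (\ref{eq:symbol}) fixes the three coefficients:
\begin{equation}
\mathcal{L}_{odd}=\frac{r^{4}W}{4N}F_{t\rho}^{2}+\frac{r^{2}S}{4N}F_{t1}^{2}-\frac{Nr^{2}P}{4}F_{\rho1}^{2}.
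\end{equation}
Its field equations are the $k=0$ case of Eqs. (27)-(29) of Ref. \cite{source}. In terms of $\mathcal{Q}=Nr^{2}PF_{\rho1}$, and with a dot for $\partial_{t}$, the variations of $k_{\rho}$ and $k_{1}$ give
\begin{equation}
\dot F_{t\rho}=-\frac{N}{r^{4}W}\,\partial_{1}\mathcal{Q},\qquad\dot F_{t1}=\frac{N}{r^{2}S}\,\mathcal{Q}'.
\label{eq:oddfirst}
\end{equation}
The identity $\dot F_{\rho1}=F_{t1}'-\partial_{1}F_{t\rho}$ then leads to the Regge-Wheeler \cite{regge} equation
\begin{equation}
\frac{\ddot{\mathcal{Q}}}{Nr^{2}P}=\left(\frac{N\mathcal{Q}'}{r^{2}S}\right)'-\frac{q^{2}N}{r^{4}W}\,\mathcal{Q}.
\end{equation}
For a mode we multiply by $\bar{\mathcal{Q}}$ and integrate, obtaining
\begin{equation}
\omega^{2}\int_{0}^{\infty}\frac{|\mathcal{Q}|^{2}}{Nr^{2}P}\,d\rho=\int_{0}^{\infty}\left[\frac{N|\mathcal{Q}'|^{2}}{r^{2}S}+\frac{q^{2}N|\mathcal{Q}|^{2}}{r^{4}W}\right]d\rho-\Big[\bar{\mathcal{Q}}\dot F_{t1}\Big]_{0}^{\infty}.
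\label{eq:oddidentity}
\end{equation}
At the horizon $\mathcal{Q}$ and $F_{t1}$ are $\mathcal{O}(\rho^{\epsilon})$. At infinity $\mathcal{Q}=\mathcal{O}(1)$ and $F_{t1}=\mathcal{O}(r^{-3})$. The integrals thus converge and the boundary term vanishes. By (\ref{eq:bounds}) the functions $P$, $S$ and $W$ are positive, so $\mathcal{Q}\neq0$ would imply $\omega^{2}\geq0$, contrary to $\mathrm{Im}\,\omega>0$. If $\mathcal{Q}=0$, Eq. (\ref{eq:oddfirst}) gives $F_{AB}=0$ and the perturbation is pure gauge. Therefore \emph{the black hole has no growing odd parity mode, for any value of $\alpha\Lambda$.}

\section{Even parity perturbations in the Einstein-Gauss-Bonnet model}
\label{sec:even}

Let $q>0$; the case $q=0$ is treated at the end. In the Regge-Wheeler gauge the even perturbations are
\begin{equation}
\delta g_{tt}=-2N^{2}n,\quad\delta g_{t\rho}=h,\quad\delta g_{\rho\rho}=2m,\quad\delta g_{11}=\delta g_{22}=2r^{2}\sigma,\quad\delta\phi=\chi,
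\end{equation}
each multiplied by $\sqrt2\cos qz_{1}$. The gauge vector that removes $\delta g_{t1}$, $\delta g_{\rho1}$ and $\delta g_{11}-\delta g_{22}$ is found without integration. Hence there is no residual freedom, smoothness at the horizon is preserved, and the three omitted field equations follow algebraically from the Bianchi identities. We also use the variables $\nu,\mu,\beta,\psi,\zeta$ defined by
\begin{equation}
\sigma=y\zeta,\qquad n=\nu+x\zeta,\qquad m=\mu+\zeta',\qquad h=\beta+\dot\zeta,\qquad\chi=\psi+p\zeta,
\label{eq:split}
\end{equation}
in which $\zeta$ appears as a radial diffeomorphism. The symbol $\simeq$ will now mean equality up to total derivatives.\\

The field equations are of second order and invariant under $z_{1}\to-z_{1}$, so the quadratic Lagrangian has the form $\mathcal{L}_{0}+q^{2}\mathcal{L}_{2}$. The second part is given by (\ref{eq:symbol}) with $e$ along $z_{1}$:
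\begin{align}
\mathcal{L}_{2}&=\frac{Wh^{2}}{4N}+NM,\label{eq:L2}\\
M&=Wnm+Sn\sigma+Pm\sigma-\chi(an+um+c\sigma)-\frac{\chi^{2}}{2}.\nonumber
\end{align}
The part $\mathcal{L}_{0}$ is invariant under diffeomorphisms of the $(t,\rho)$ plane and does not contain $\zeta$. For $\beta=0$, its static terms are obtained by putting $N\to N(1+\nu)$ and $\phi\to\phi+\psi$ in the reduction of (\ref{eq:action}) with $g_{\rho\rho}=e^{2\mu}$, which is
\begin{equation}
e^{-\mu}\left(Nr'^{2}+2rr'N'-\tfrac12Nr^{2}\phi'^{2}\right)-e^{\mu}Nr^{2}\Lambda-e^{-3\mu}\phi'N'r'^{2}.
\end{equation}
The terms in $\nu\mu$ and $\nu\psi'$ cancel by (\ref{eq:rr}) and (\ref{eq:p}). Terms with one time derivative are excluded by time reversal, and those with two follow from (\ref{eq:symbol}). Finally, invariance under $\delta\nu=\dot\xi$, $\delta\beta=-N^{2}\xi'$ restores $\beta$ through $\nu'\to\nu'+\dot\beta/N^{2}$. The result is
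\begin{equation}
\mathcal{L}_{0}=\Pi\left(\nu'+\frac{\dot\beta}{N^{2}}\right)+Nr^{2}\left(\Sigma\mu^{2}-2p\mu\psi'-\frac{\psi'^{2}}{2}\right)+\frac{r^{2}}{N}\left(\frac{\dot\psi^{2}}{2}+Y\dot\psi\dot\mu\right),
\label{eq:L0}
\end{equation}
where
\begin{equation}
\Pi=-Nr^{2}y\left(Z\mu+y\psi'\right)=:-2Nr^{2}W\varpi,\qquad Z=2+3w,\qquad\Sigma=Y+2u+\frac{11}{2}uw.
\label{eq:Pi}
\end{equation}

We first remove the constraints. For this purpose we define the background functions
\begin{equation}
\Gamma=\frac{NW^{2}}{yZ},\qquad X=\Gamma+\frac{J}{q^{2}},\qquad G=\frac{\Delta}{Z^{2}},\qquad K=1+\frac{N}{r^{2}}\left(\frac{r^{2}y^{3}}{NZ}\right)'.
\end{equation}
Using $y'=v-Ys/(2W)$ and $w'=y(s+uy')$, differentiation gives
\begin{align}
&K=\frac{2(W+Y^{2})}{Z}+\frac{6Y(Wv-Ys)}{Z^{2}},\label{eq:K}\\
&\left(\frac{Wy}{Z}\right)'+\frac{WY}{Z}-a=-\frac{uK}{2},\qquad2\Gamma'=N\left(S+\frac{u^{2}K}{2}\right).\label{eq:ids}
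\end{align}
Since $Yv\leq w$ we have $\Delta>2Yv$, and then $Ys<Wv$ by (\ref{eq:flow}). Thus $K$ is positive, as are $\Gamma$, $X$ and $G$. The variations of $\beta$ and $\nu$ yield
\begin{equation}
h=\frac{2\dot\Pi}{q^{2}NW},\qquad\frac{\Pi'}{q^{2}N}=Wm+S\sigma-a\chi=W\mu+(W\zeta)'+yW\zeta-a\psi .
\label{eq:constraints}
\end{equation}
We replace $(\mu,\zeta,\psi)$ by $\Pi$ and the two master variables
\begin{equation}
\Upsilon=\frac{1}{2X}\left(\frac{\Pi}{q^{2}}-NW\zeta+\frac{NWy}{Z}\psi\right),\qquad\Phi=\psi+u\Upsilon,
\label{eq:master}
\end{equation}
a change which is inverted without integration. By (\ref{eq:J}) and (\ref{eq:ids}), the second equation in (\ref{eq:constraints}) reads $(2X\Upsilon)'-2bX\Upsilon=2X\varpi-NuK\psi/2$, that is,
\begin{equation}
\varpi=\Upsilon'-b\Upsilon+j,\qquad j:=\frac{N}{2X}\left(S\Upsilon+\frac{uK}{2}\Phi\right).
\label{eq:varpi}
\end{equation}
This constraint is algebraic in $\Pi$, and in turn the variation of $\Pi$ gives $\nu$ explicitly in terms of the other fields. We may therefore substitute $h$ and $\Pi$ in the action. The solutions of the resulting system for $(\Upsilon,\Phi)$ correspond one to one with those of the linearized field equations in this gauge.\\

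Let us write the reduced Lagrangian as $T-U$, where $T$ collects the terms with time derivatives. After eliminating $h$ we have
\begin{align}
T&\simeq-\frac{\dot\Pi^{2}}{q^{2}N^{3}W}+\frac{\dot\Pi\dot\zeta}{N^{2}}+\frac{r^{2}}{N}\left(\frac{\dot\psi^{2}}{2}+Y\dot\psi\dot\mu\right)\simeq\frac{4r^{2}X}{N^{2}}\dot\varpi\dot\Upsilon+\frac{r^{2}K}{2N}\dot\psi^{2}\nonumber\\
&\simeq\frac{r^{2}}{N}\left(S\dot\Upsilon^{2}+\frac K2\dot\Phi^{2}\right).
\label{eq:T}
\end{align}
In the second step we used (\ref{eq:Pi}) and (\ref{eq:master}) and integrated the term $\dot\psi\dot\psi'$ by parts. In the third we used (\ref{eq:varpi}), whose first two terms produce $2X(r^{2}\dot\Upsilon^{2}/N^{2})'\simeq-2\Gamma'r^{2}\dot\Upsilon^{2}/N^{2}$, and then (\ref{eq:ids}). The kinetic energy is positive at every coupling.\\

The potential energy requires more work. It is given by
\begin{equation}
U\simeq-\Pi\nu'-Nr^{2}\left(\Sigma\mu^{2}-2p\mu\psi'-\frac{\psi'^{2}}{2}\right)-q^{2}NM.
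\label{eq:U0}
\end{equation}
Once the constraint holds, $\nu$ enters (\ref{eq:U0}) only through a total derivative. To evaluate $U$ we are then free to replace $\nu$ by any convenient expression. Before doing so we rewrite $M$ as
\begin{equation}
M=\frac{(Wm+S\sigma-a\chi)(Wn+P\sigma-u\chi)}{W}-\mathcal{V}(\sigma,\chi),
\label{eq:Mfactor}
\end{equation}
where
\begin{equation}
W\mathcal{V}(\sigma,\chi)=SP\sigma^{2}-\Theta\,\sigma\chi+\left(\frac W2+au\right)\chi^{2},\qquad\Theta=Su+Pa-Wc.
\label{eq:V}
\end{equation}
From (\ref{eq:rr}), (\ref{eq:zz}) and (\ref{eq:p}) we also have
\begin{equation}
Su+Pa+Wc=Y+2uW.
\label{eq:c}
\end{equation}
Let $H=u+Y+3uw$. By (\ref{eq:kinematic}), the variational derivative of $\int NMd\rho$ with respect to $\zeta$, at fixed $\nu,\mu,\psi$, is $N\mathcal{E}$ with
\begin{equation}
\mathcal{E}=\frac Hy m-W(n'+bn)-P\sigma'+u\chi'=\frac Hy\mu-W(\nu'+b\nu)+u\psi'.
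\label{eq:calE}
\end{equation}
In the last equality $\zeta'$ cancels by (\ref{eq:p}) and $\zeta$ cancels by (\ref{eq:c}). The functional is thus affine in $\zeta$. The second factor in (\ref{eq:Mfactor}) equals $W\nu-u\psi+H\zeta/y$ and vanishes at $\zeta_{*}=y(u\psi-W\nu)/H$. Expanding around this value,
\begin{equation}
NM\simeq N(\zeta-\zeta_{*})\mathcal{E}-N\mathcal{V}(\sigma_{*},\chi_{*}),\qquad\sigma_{*}=y\zeta_{*},\qquad\chi_{*}=\psi-u\sigma_{*}.
\label{eq:Mexpanded}
\end{equation}
Next, comparing the coefficients of $\mu^{2}$, $\mu\psi'$ and $\psi'^{2}$ with the help of (\ref{eq:Delta}), one verifies the algebraic identity
\begin{equation}
2\varpi\left(\frac Hy\mu+u\psi'\right)-\Sigma\mu^{2}+2p\mu\psi'+\frac{\psi'^{2}}{2}=P\varpi^{2}+G(\psi'+u\varpi)^{2}.
\label{eq:squares}
\end{equation}
We solve (\ref{eq:calE}) for $\nu'$ and insert the result in (\ref{eq:U0}). With (\ref{eq:Mexpanded}) and (\ref{eq:squares}) this gives
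\begin{align}
U\simeq{}&Nr^{2}\left[P\varpi^{2}+G(\psi'+u\varpi)^{2}\right]+q^{2}N\mathcal{V}(\sigma_{*},\chi_{*})\nonumber\\
&-2J\nu\varpi-N\left[2r^{2}\varpi+q^{2}(\zeta-\zeta_{*})\right]\mathcal{E}.
\label{eq:U1}
\end{align}

We now choose $\nu$ so that the second line can be absorbed in the squares. Put
\begin{equation}
\nu=-\frac uY\,\theta,\qquad\mathcal{A}=\varpi-b\theta,\qquad\mathcal{B}=\psi'+u\varpi-\frac{bvZ}{\Delta}\,\theta,
\label{eq:AB}
\end{equation}
and fix $\theta$ by the algebraic condition $q^{2}(\zeta-\zeta_{*})=-2r^{2}\mathcal{A}$. Using (\ref{eq:master}) and $uZ=H+v$, its solution is
\begin{equation}
\theta=-\frac{2XH\Upsilon+\Gamma Yv\,\psi/W}{\Gamma Zu+2JH/q^{2}},
\label{eq:theta}
\end{equation}
and the denominator is positive. The definitions and Eq. (\ref{eq:flow}) provide the identities
\begin{equation}
\frac{2WH}{YZ}=P+\frac{uW}{Y}+\frac{uv}{Z},\qquad u'+ub=\frac{bvZ}{\Delta},\qquad W\left(\frac uY\right)'=-b\left(P+\frac{v^{2}}{\Delta}+\frac{2uW}{Y}\right).
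\label{eq:ids2}
\end{equation}
The first and the third turn (\ref{eq:calE}) into
\begin{equation}
\mathcal{E}=P\mathcal{A}+\frac vZ\,\mathcal{B}+\frac{uW}{Y}\left(\mathcal{A}+\theta'\right).
\end{equation}
The last term of (\ref{eq:U1}) is now $-2Nr^{2}b\theta\mathcal{E}$. When (\ref{eq:U1}) is written in terms of $\mathcal{A}$ and $\mathcal{B}$, the terms that contain $\theta$ explicitly add up to
\begin{equation}
2Nr^{2}b\theta\left(P\mathcal{A}+\frac vZ\mathcal{B}+\frac{uW}{Y}\mathcal{A}-\mathcal{E}\right)+Nr^{2}b^{2}\theta^{2}\left(P+\frac{v^{2}}{\Delta}+\frac{2uW}{Y}\right)=-\left(\frac{Ju}{Y}\theta^{2}\right)',
\end{equation}
which is a total derivative. We obtain, for every $q>0$,
\begin{equation}
U\simeq Nr^{2}\left(P\mathcal{A}^{2}+G\mathcal{B}^{2}\right)+q^{2}N\,\mathcal{V}(\sigma_{*},\chi_{*}),
\label{eq:U}
\end{equation}
where, in terms of the master variables,
\begin{align}
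\mathcal{A}&=\Upsilon'+j-b(\Upsilon+\theta),&\mathcal{B}&=\Phi'+uj-\frac{bvZ}{\Delta}(\Upsilon+\theta),\label{eq:ABmaster}\\
\sigma_{*}&=-\Upsilon+\frac YZ\Phi-\frac{2r^{2}v}{q^{2}}(\Upsilon+\theta),&\chi_{*}&=\frac{2W}{Z}\Phi+\frac{2r^{2}uv}{q^{2}}(\Upsilon+\theta).\label{eq:star}
\end{align}
From here on $T$ and $U$ stand for the final expressions in (\ref{eq:T}) and (\ref{eq:U}). The discarded total derivatives do not affect the equations of motion, which are all that we use below.\\

It remains to find the sign of $\mathcal{V}$. It is positive definite when $\mathcal{D}=2SP(W+2au)-\Theta^{2}$ is positive, and indefinite when $\mathcal{D}$ is negative. By (\ref{eq:c}) we have $\Theta=2Su+2Pa-Y-2uW$. At the horizon $Y=0$, $W=1$, $a=u=u_{H}$ and $S=P$, so that
\begin{equation}
\mathcal{D}\big|_{\rho=0}=2\left(1+2u_{H}^{2}\right)\left(1-3u_{H}^{4}\right).
\label{eq:Dhorizon}
\end{equation}
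Assume first that $3u_{H}^{4}\leq1$. The bounds (\ref{eq:bounds}) give $0\leq Y\leq\Theta\leq2u(S+u^{2})$. Since $s\leq u^{2}<1$, Eq. (\ref{eq:a}) gives $W+2au=1+2u^{2}+w(1-s/W)\geq1+2u^{2}$. Consequently
\begin{equation}
\mathcal{D}\geq2SP(1+2u^{2})-4u^{2}(S+u^{2})^{2}.
\end{equation}
The right side is concave in $S$. At the ends of the interval $1\leq S\leq P$ it takes the values $2P(1-2u^{4})$ and $2(1+2u^{2})(1-3u^{4})$, and both are positive for $u<u_{H}$. Thus $\mathcal{V}$ is positive definite everywhere outside the horizon, and $U\geq0$.\\

Consider now a mode with $\mathrm{Im}\,\omega>0$. We multiply the Euler-Lagrange equations of $T-U$ by $\bar\Upsilon$ and $\bar\Phi$ and integrate. In view of (\ref{eq:ABmaster}), and with $U$ read as a Hermitian form,
\begin{equation}
\omega^{2}\int_{0}^{\infty}\frac{r^{2}}{N}\left(S|\Upsilon|^{2}+\frac K2|\Phi|^{2}\right)d\rho=\int_{0}^{\infty}U\,d\rho-\Big[Nr^{2}\left(P\bar\Upsilon\mathcal{A}+G\bar\Phi\mathcal{B}\right)\Big]_{0}^{\infty}.
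\label{eq:evenidentity}
\end{equation}
At the future horizon $\psi=\chi+u\sigma$, $N\zeta=N\sigma/y$ and $Nh$ are smooth, and so is $\Pi$ by the first equation in (\ref{eq:constraints}). Hence $\Upsilon$, $\Phi$, $\theta$, $N\mathcal{A}$ and $N\mathcal{B}$ are $\mathcal{O}(\rho^{\epsilon})$. At infinity, the vector that takes the gauge of condition (ii) into the Regge-Wheeler gauge has $\xi^{t},\xi^{1}=\mathcal{O}(r^{-3})$ and $\xi^{\rho}=\mathcal{O}(r^{-1})$. It does not change $\mu$ and $\psi$, if $\sigma$ is read from $\delta g_{22}$. Therefore $\mu,\psi,\psi'=\mathcal{O}(r^{-3})$, $\zeta=\mathcal{O}(r^{-1})$ and $\Pi=\mathcal{O}(1)$. Since $N$, $\Gamma$ and $X$ grow as $r$ and $b=\mathcal{O}(r^{-3})$, Eqs. (\ref{eq:master}), (\ref{eq:theta}) and (\ref{eq:AB}) give $\Upsilon,\Phi,\theta=\mathcal{O}(r^{-1})$ and $\mathcal{A},\mathcal{B}=\mathcal{O}(r^{-3})$. The integrals in (\ref{eq:evenidentity}) converge and the boundary term vanishes at both ends. As $\omega^{2}$ cannot be a nonnegative number, $\Upsilon=\Phi=0$ and the whole perturbation vanishes.\\

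For $q=0$, each of the components $\delta g_{ti}$, $\delta g_{\rho i}$, $\delta g_{12}$ and $\delta g_{11}-\delta g_{22}$ is odd under some reflection of the plane, and is covered by Section \ref{sec:odd}. The remaining components are governed by $\mathcal{L}_{0}$. The equation for $\beta$ is $\dot\Pi=0$, so a growing mode has $\Pi=0$. Then (\ref{eq:squares}) and the definition of $K$ reduce the equation for $\psi$ to
\begin{equation}
\frac{r^{2}K}{N}\,\ddot\psi=2\left(Nr^{2}G\psi'\right)'.
\end{equation}
The boundary term $Nr^{2}G\bar\psi\psi'$ vanishes at both ends, so $\psi=0$ as before. It follows that $\mu=0$ and, from the variation of $\mu$, that $\nu'+\dot\beta/N^{2}=0$. The perturbation is pure gauge. We conclude that \emph{for $3u_{H}^{4}\leq1$ there is no growing mode of either parity, at any wave number.}\\

Finally, assume that $3u_{H}^{4}>1$. By (\ref{eq:Dhorizon}), $\mathcal{V}$ is indefinite on an interval outside the horizon. We can pick smooth real functions $(\Upsilon_{0},\Phi_{0})$, independent of $q$ and compactly supported in that interval, for which $\int N\mathcal{V}(-\Upsilon_{0}+Y\Phi_{0}/Z,\,2W\Phi_{0}/Z)\,d\rho<0$. As $q\to\infty$ the corresponding $\theta$, $\mathcal{A}$ and $\mathcal{B}$ stay bounded. Define
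\begin{equation}
\mathcal{N}=\int\frac{r^{2}}{N}\left(S\Upsilon^{2}+\frac K2\Phi^{2}\right)d\rho,\qquad\Omega^{2}=-\left.\frac{1}{\mathcal{N}}\int U\,d\rho\,\right|_{(\Upsilon_{0},\Phi_{0})}.
\end{equation}
Equations (\ref{eq:U}) and (\ref{eq:star}) show that $\Omega^{2}=Cq^{2}+\mathcal{O}(1)$ with $C>0$. We take $q$ large and $\Omega>0$, and apply the argument of Ref. \cite{laval}. The solution with initial value $(\Upsilon_{0},\Phi_{0})$ and initial velocity $\Omega(\Upsilon_{0},\Phi_{0})$ has zero energy $\int(T+U)d\rho$. Hence $\ddot{\mathcal{N}}=2\int(T-U)d\rho=4\int Td\rho\geq\dot{\mathcal{N}}^{2}/\mathcal{N}$, by the Cauchy-Schwarz inequality. So $\ln\mathcal{N}$ is convex and
\begin{equation}
\mathcal{N}(t)\geq\mathcal{N}(0)\,e^{2\Omega t}.
\label{eq:growth}
\end{equation}
This holds for all $t>0$ under any boundary condition that cancels the boundary terms, in particular under (ii). No other boundary condition can remove the instability. Indeed, the reduced system is hyperbolic in $(t,\rho)$ with squared speeds $N^{2}P/S$ and $2N^{2}G/K$, so the solution keeps a compact support for a time independent of $q$. During that time (\ref{eq:growth}) already gives an amplification that is unbounded as $q\to\infty$.\\

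Restoring the units, \emph{the black hole (\ref{eq:solmetric})-(\ref{eq:solphi}) is linearly stable if and only if}
\begin{equation}
3\,\alpha^{4}\Lambda^{4}\leq16,\qquad\mbox{that is,}\qquad|\alpha\Lambda|\leq\frac{2}{3^{1/4}}\approx1.52,
\label{eq:criterion}
\end{equation}
in the sense that there is no growing mode when (\ref{eq:criterion}) holds, and there are exponentially growing even parity perturbations when it fails.

\section{Final remarks}
\label{sec:final}

We have integrated the static plane symmetric equations of the linearly coupled Einstein-Gauss-Bonnet model with a negative cosmological constant. Regularity at the horizon sets the scalar current to zero, the radial constraint becomes the rational curve (\ref{eq:curve}), and the metric and the scalar field follow in elementary functions. The potential is not adjusted to the solution, and no relation between $\alpha$ and $\Lambda$ is required.\\

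On this background the field equations force $P$, $S$ and $W$ to be at least one. The dependence of odd parity stability on a parameter, reported in Ref. \cite{source}, therefore does not occur here. The restriction on the coupling comes from the even sector. There, the representation (\ref{eq:U}) reduces the problem at all wavelengths to the sign of one quadratic form, and this form first becomes indefinite at the horizon, as was observed numerically for other black holes in Ref. \cite{mmt}. For $3\alpha^{4}\Lambda^{4}>16$ the solution is an explicit example of a black hole which is free of ghosts, is stable under odd and under homogeneous perturbations, and is nevertheless unstable.\\

These results concern linear perturbations of the exterior, and we make no claim about decay rates or nonlinear stability. The flatness of the horizon is essential for the integration, since for $k=\pm1$ Eq. (\ref{eq:integral}) is no longer a conservation law. We have not obtained a closed form for spherical horizons.

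\end{document}
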